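\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Polynomial threshold functions and the hardness of recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-degree lower bounds for recovery show that no polynomial of the data has small mean squared error. They leave open whether the signal can be found by thresholding, ranking or normalizing the values of polynomials, although this is how algorithms use them. Lower bounds against polynomial threshold functions have recently been proved for hypothesis testing, but they do not apply where detection is easy and only recovery is believed to be hard.

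We prove such lower bounds for recovery in Gaussian matrix models with independent latent labels. Our main theorem says that in the hard regime every vector-valued polynomial of degree $n^c$ agrees, with high probability and up to a vanishing \emph{relative} error, with a function of the noise alone. For the planted submatrix problem this identifies the exact exponent at which support recovery by thresholded polynomials becomes possible, a point left open by Schramm and Wein (2022). For the Gaussian block model with up to $n^{1/2-\varepsilon}$ communities, the lower bound holds up to and including the Kesten--Stigum bound. For an arbitrary prior, we show that mean-square hardness for all functions of the signal implies hardness for thresholded polynomials, at the cost of a factor $\mathrm{poly}(D)$ in the noise level, where $D$ is the degree.
\end{abstract}

\section{Introduction}

In a \emph{planted problem} one observes a structured signal corrupted by noise and tries to recover it. A basic example is the \emph{planted submatrix} problem. Here one observes $Y_{ij}=\lambda\theta_i\theta_j+Z_{ij}$ for $1\le i<j\le n$, where the $\theta_i$ are independent $\mathrm{Bernoulli}(\rho)$ variables and the $Z_{ij}$ are independent standard Gaussians. The task is to locate the support of $\theta$. In this and many similar models there is a range of parameters in which exhaustive search succeeds and no efficient method is known.

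Much of the unconditional evidence for hardness in such ranges comes from \emph{low-degree polynomials}; see~\cite{HS17} and the survey~\cite{Wein25}. The version for recovery is due to Schramm and Wein~\cite{SW22}. Take $\lambda=n^{-\alpha}$ and $\rho=n^{-\chi}$ with $\alpha>0$ and $0<\chi<1/2$. They proved that when $\alpha>1/2-\chi$, no polynomial of degree $n^c$ has asymptotically smaller mean squared error than a constant. This covers the range $1/2-\chi<\alpha<1-2\chi$, in which summing the entries of $Y$ already detects the signal.

An algorithm seldom outputs the value of a polynomial. It compares the value with a threshold, keeps the coordinates with the largest scores, or rescales a vector to unit length. A bound on the mean squared error does not control these operations, because the second moment of a degree-$D$ polynomial may be carried by an event of probability $e^{-\Omega(D)}$. Schramm and Wein point out that they do not prove failure at support recovery~\cite[Section~1.1]{SW22}, although on the other side of the boundary, $\alpha<1/2-\chi$, they recover the support exactly by thresholding a polynomial. Ruling out thresholding is also posed as an open problem in~\cite{Wein25}.

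Diakonikolas, Kane, Liu and Pittas~\cite{DKLP25} obtained the first lower bounds against polynomial threshold functions for testing. They also showed that the distinction matters: on some instances, threshold functions need polynomially fewer samples than the second-moment calculation predicts. A lower bound for testing says that the planted law looks like a null law, so it is unavailable when the signal is easy to detect. This leaves the following problem.
\begin{quotation}
\centering\emph{Where recovery is conjectured to be hard, can it be achieved by rounding the output of a low-degree polynomial?}
\end{quotation}
We show that the answer is no for a general class of Gaussian matrix models, and for degrees polynomial in $n$. No null law enters the argument. We show instead that if the noise is held fixed and the signal is resampled, then the value of any low-degree polynomial changes by only a small fraction of itself.

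\subsection{Main results}

Let $(\Omega,\pi)$ be a probability space and let $K:\Omega^2\to\R$ be bounded, symmetric and measurable. In the \emph{Gaussian kernel model} we draw labels $\sigma_1,\dots,\sigma_n$ independently from $\pi$ and observe
\[
Y=X+Z\in\R^N,\qquad X_{ij}=K(\sigma_i,\sigma_j)\quad(1\le i<j\le n),\qquad N=\tbinom n2,
\]
where $Z$ is a standard Gaussian vector independent of $\sigma$. All parameters may depend on $n$. We write $\P_{a,b}$ for the law in which $\sigma_1=a$ and $\sigma_2=b$ are fixed. Define an operator on bounded measurable functions by
\[
(\cK\varphi)(a)=\sqrt n\int K(a,b)\varphi(b)\,d\pi(b).
\]
With this scaling, the Kesten--Stigum (KS) bound, which for Gaussian noise is the spectral transition of~\cite{BBP05}, is the point where $\cK$ has spectral radius $1$. For a degree bound $D\ge1$, put
\begin{equation}\label{eq:params}
A=\sum_{t=0}^{D}\|\cK^t\|_{\infty\to\infty},\qquad
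\eta=\max\big\{\|K\|_\infty,\ \|\cK1\|_\infty,\ n^{-1/2}\big\}.
\end{equation}
Here $\|\cdot\|_\infty$ is the supremum over all points, and $A\ge1$. The parameter $\eta$ measures how much signal is visible in one entry or in one normalized row sum.

\subsubsection{Polynomials see only the noise}

For a polynomial $F:\R^N\to\R^r$, define $\bar F(z)=\E F(z+X)$. Then $\bar F(Z)$ is independent of the labels.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $D\ge1$ and $\delta\in(0,1)$ satisfy $CA^3D^{13}\eta\le\delta^5$. Then for every $r\ge 1$, every polynomial $F:\R^N\to\R^r$ of degree at most $D$, and all $a,b\in\Omega$,
\begin{equation}\label{eq:main}
\P_{a,b}\Big(\|F(Y)-\bar F(Z)\|>\delta\,\|\bar F(Z)\|\Big)\le\delta .
\end{equation}
\end{theorem}

Nothing is assumed about the coefficients of $F$, its symmetry, or the dimension $r$. The vertices $1,2$ may be replaced by any pair, and by averaging the bound also holds with one label fixed or with none.

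Outside the event in~\eqref{eq:main}, a scalar polynomial $f$ satisfies $\sgn f(Y)=\sgn\bar f(Z)$, where $\sgn 0=0$. Likewise, the directions of $F(Y)$ and $\bar F(Z)$ are within $2\delta$ of each other. A union bound extends the conclusion to ratios of polynomials and to arbitrary functions of the signs of $o(1/\delta)$ polynomials.

\subsubsection{Support recovery for the planted submatrix}

Let $S=\{i:\theta_i=1\}$. A guess $\widehat S$ that ignores the data captures an expected fraction $\E|\widehat S|/n$ of $S$. Thresholding or ranking polynomials does no better.

\begin{corollary}\label{cor:submatrix}
In the planted submatrix problem with $\lambda,\rho>0$, suppose that
\[
D^{13}\max\big\{\lambda,\ \lambda\rho\sqrt n,\ n^{-1/2}\big\}\to0 .
\]
Let $f_1,\dots,f_n$ be polynomials of degree at most $D$. Let $\widehat S$ be either $\{i:f_i(Y)>0\}$, or, for a given $k$, the set of indices of the $k$ largest values $f_i(Y)$, with ties broken by index. Then, uniformly over these choices,
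\[
\frac{\E|\widehat S\cap S|}{\E|S|}\le\frac{\E|\widehat S|}{n}+o(1).
\]
\end{corollary}

In the parametrization above, this rules out degree $n^c$ for some $c>0$ whenever $\alpha>1/2-\chi$. Together with the upper bound of~\cite{SW22}, it shows that $\alpha=1/2-\chi$ is the boundary for support recovery by polynomial threshold functions. In particular, this class of algorithms has a detection--recovery gap. For polylogarithmic $D$, the corollary needs $\lambda$ to be only a polylogarithmic factor below $\min\{1,(\rho\sqrt n)^{-1}\}$.

\subsubsection{Block models up to the KS bound}

In the \emph{Gaussian block model} the labels are uniform on $[q]$, with $q\ge2$, and $K(a,b)=\mu(\one\{a=b\}-1/q)$ with $\mu>0$. The KS bound is $n\mu^2/q^2=1$. In this model nothing is lost in the signal strength. We use the convention $0/\|0\|=0$.

\begin{corollary}\label{cor:block}
In the Gaussian block model, suppose that $n\mu^2/q^2\le1$ and $D^{16}\max\{\mu,n^{-1/2}\}\to0$. Then the following hold uniformly over polynomials of degree at most $D$.
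\begin{enumerate}
\item For $f:\R^N\to\R$, we have $\P(f(Y)>0\mid\sigma_1=\sigma_2)-\P(f(Y)>0\mid\sigma_1\ne\sigma_2)=o(1)$.
\item For $F:\R^N\to\R^N$, we have $\E\big|\big\langle F(Y)/\|F(Y)\|,X\big\rangle\big|=o\big((\E\|X\|^2)^{1/2}\big)$.
\end{enumerate}
In particular, if $q\le n^{1/2-\varepsilon}$, then both hold for $D\le n^{\varepsilon/17}$ at and below the KS bound.
\end{corollary}

The constant $1$ cannot be increased. For fixed $q$ and a fixed value of $n\mu^2/q^2>1$, the leading eigenvalues of $Y$ separate from the bulk and their eigenvectors correlate with the signal~\cite{BN11}. A normalized power of $Y$ of degree $O(\log n)$ then succeeds.

When $q\to\infty$ with $n\mu^2/q^2$ fixed, the statistic $\sum_{i<j<k}Y_{ij}Y_{jk}Y_{ik}$ has a mean of order $q$ times its standard deviation under pure noise. So here too the planted law is far from the null law, already in degree three. The proof also covers other homogeneous kernels, such as the Gaussian version of the planted dense cycle of~\cite{MWZ23}; see Section~\ref{sec:block}.

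\subsubsection{Arbitrary priors}

Our last result needs no matrix structure, and in exchange it loses a factor $\mathrm{poly}(D)$ in the noise variance.

\begin{theorem}\label{thm:general}
There is a universal constant $C$ with the following property. Let $X$ be a random vector in $\R^N$ with finite moments, independent of $Z$. Let $D\ge1$, $\delta\in(0,1)$ and $\tau>0$ satisfy $CD^6\tau\le\delta^5$. Suppose that every real polynomial $f$ of degree at most $D$ satisfies
\begin{equation}\label{eq:maxcorr}
\Var\big(\E[f(X+\sqrt\tau Z)\mid X]\big)\le\tfrac12\Var\big(f(X+\sqrt\tau Z)\big).
\end{equation}
Then $\P\big(\|F(X+Z)-\bar F(Z)\|>\delta\|\bar F(Z)\|\big)\le\delta$ for every polynomial $F:\R^N\to\R^r$ of degree at most $D$.
\end{theorem}

Condition~\eqref{eq:maxcorr} is a mean-square hardness statement. It says that at noise variance $\tau$, no function of the signal has correlation above $1/\sqrt2$ with a degree-$D$ polynomial of the data.

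\subsection{Proof techniques}

We regard $z\mapsto F(z+X)$ as a polynomial in the noise with values in the Hilbert space of functions of the signal. Its argument is then exactly Gaussian, whatever the prior. At a typical Gaussian point, the $k$th derivative of a degree-$D$ polynomial is at most $L^k$ times its value, where $L=\mathrm{poly}(D)$. This fact comes from work on pseudorandomness and noise sensitivity by Kane~\cite{Kane14}, by O'Donnell, Servedio, Tan and Kane~\cite{OSTK21}, and by Kelley and Meka~\cite{KM22}; it is also the main tool of~\cite{DKLP25}. It reduces our problem to bounding the variance over the signal by a local norm, which sums all derivatives at $z$ with weights $L^{-k}$. Theorem~\ref{thm:general} follows quickly.

This reduction cannot reach the KS bound on its own, since a path of length $t$ costs $t$ derivatives and hence a factor $L^t$. To remove the loss we reweight the Gaussian measure by the inverse square of the local norm of $F$. Rare large values of $F$ then no longer dominate, and the logarithm of the weight is Lipschitz. A general derivative still costs $L$ in the reweighted space. However, the particular divergence operator that extends a path by one edge has norm only $1+O(L/\sqrt n)$. It can therefore be applied $D$ times at a constant total cost.

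It remains to show that this is the only operator that needs a sharp bound. We do so by a cavity recursion, which integrates out one label at a time using a cumulant expansion in the style of~\cite{Bar86,KKP96}. The linear term applies the divergence to the polynomial and $\cK$ to the test function. All other terms have enough room to absorb powers of $L$. The recursion ends because each step lowers the degree.

\subsection{Discussion and future directions}

The polynomial $\bar F$ appears in~\cite{SW22}, where Jensen's inequality is applied to the signal alone. Schramm and Wein explain the accuracy of that step by the heuristic that, in the hard regime, a low-degree polynomial depends almost entirely on the noise. Theorem~\ref{thm:main} proves this in relative error and with high probability.

The mean-square theory has become very precise. Sohn and Wein~\cite{SW25} found the sharp thresholds for the planted submatrix and spiked Wigner models. Chin, Mossel, Sohn and Wein~\cite{CMSW25} reached the KS bound for graphs with up to $n^{1/2-\varepsilon}$ communities. Fu, Jones, Sohn and Wein~\cite{FJSW26} showed that approximate message passing is optimal among polynomials of growing degree in the spiked Wigner model. These results concern squared error and do not cover rounding. Li~\cite{Li26} derives detection--recovery gaps for general algorithms, conditionally on a low-degree conjecture.

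On the testing side, Wan et al.~\cite{Wan26} refine the bounds of~\cite{DKLP25}, and Hsieh et al.~\cite{HKK26} show that a vanishing low-degree advantage rules out certain symmetric tests. The manuscript~\cite{D26}, which we know only through its description in~\cite{Wan26}, derives lower bounds for threshold functions from low-degree \emph{testing} bounds in additive noise models. Theorem~\ref{thm:general} is a transfer result of a similar kind, with a hypothesis about estimation. We know of no earlier lower bound against threshold functions of polynomial degree for a recovery problem whose detection problem is easy.

We have not optimized the exponents of $D$. Our results also have two more substantial limitations. First, the noise is Gaussian. The derivative bound fails on the Boolean cube, so graphs need a further idea.

\begin{question}
Does part 1 of Corollary~\ref{cor:block} hold for the sparse stochastic block model below the KS bound?
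\end{question}

Second, Corollary~\ref{cor:submatrix} finds the right exponent but not the constant in the mean-square threshold $\lambda\rho\sqrt{en}=1$ of~\cite{SW25}. When $\lambda\rho\sqrt n$ is of constant order, a row sum already carries information about its label, so~\eqref{eq:main} is false and a different statement would be needed.

\subsection{How the KS bound arises in rank one}

The following calculation is only an illustration. Let $X=\lambda vv^\top/\sqrt n$ with $v$ standard Gaussian, and let $G=G(z+X)\in\R^n$ have degree $D$. Put $(\cD G)_l=n^{-1/2}\sum_j\partial G_j/\partial z_{jl}$. The chain rule gives
\[
\langle G,v\rangle=\sum_j\Big(v_j-\frac{\partial}{\partial v_j}\Big)G_j+\lambda\langle\cD G,v\rangle .
\]
The first sum is a Gaussian divergence, and its $L^2(v)$ norm is $O(\sqrt D)$ times that of $G$. The last term has the same form as the left side and lower degree. Suppose we work in a norm in which $\cD$ is nearly a contraction. Iterating then bounds $\langle G,v\rangle$ by about $\sqrt D\sum_{t\le D}\lambda^t$ times the norm of $G$. For $\lambda\le1$ and $D\ll n^{1/3}$, this is far below the factor $\sqrt n$ needed for recovery.

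\subsection*{Organization}

Section~\ref{sec:local} reduces~\eqref{eq:main} to a weighted second moment and proves Theorem~\ref{thm:general}. Section~\ref{sec:weight} bounds the divergence operator in the weighted norm. Section~\ref{sec:cavity} carries out the cavity recursion and proves Theorem~\ref{thm:main}. The two corollaries are deduced in Section~\ref{sec:apps}.

\section{From second moments to relative error}\label{sec:local}

Let $H$ be a real Hilbert space and $G:\R^N\to H$ a polynomial. We write $\nabla^kG$ for the array of all ordered $k$th partial derivatives. Arrays always carry the Hilbert--Schmidt norm.

\subsection{Growth of derivatives}

The following lemma is known up to the value of the constant~\cite{Kane14,OSTK21,KM22}. We include a proof, in which the passage from scalars to vectors is the one used in~\cite{Wan26}.

\begin{lemma}\label{lem:growth}
If $G:\R^N\to H$ has degree at most $D$ and $\delta\in(0,1)$, then
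\[
\P\big(\|\nabla G(Z)\|>600D^2\delta^{-1}\|G(Z)\|\big)\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\delta/20$ and let $Z'$ be an independent copy of $Z$. For a scalar polynomial $f$ of degree at most $D$, put $g(\theta)=f(Z\cos\theta+Z'\sin\theta)$. For every $\theta$, the pair $(g(\theta),g'(\theta))$ has the law of $(f(Z),\langle\nabla f(Z),Z'\rangle)$. Given $Z$ and $Z'$, we can write $g(\theta)=e^{-iD\theta}P(e^{i\theta})$ with $\deg P\le2D$. If $P\ne0$ has roots $w_k$, then away from these roots
\[
|g'(\theta)|\le\Big(D+\sum_k|e^{i\theta}-w_k|^{-1}\Big)|g(\theta)| .
\]
A uniform point of the unit circle is within distance $s$ of a given complex number with probability at most $s$. Take $\theta$ uniform and $s=\varepsilon/(2D)$. A union bound over the roots gives
\begin{equation}\label{eq:scalar}
\P\big(|\langle\nabla f(Z),Z'\rangle|>5D^2\varepsilon^{-1}|f(Z)|\big)\le\varepsilon .
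\end{equation}

Now let $\xi$ be an independent standard Gaussian vector in the finite-dimensional span of the coefficients of $G$, and take $f=\langle\xi,G\rangle$. Condition on a value of $Z$ with $\|\nabla G(Z)\|>30D^2\varepsilon^{-1}\|G(Z)\|$. The variable $B=\langle\nabla f(Z),Z'\rangle$ is bilinear in $(\xi,Z')$, so $\E B^2=\|\nabla G(Z)\|^2$ and $\E B^4\le9(\E B^2)^2$. By the Paley--Zygmund inequality, $|B|>\|\nabla G(Z)\|/2$ with probability at least $1/16$. Also $|f(Z)|\le3\|G(Z)\|$ with probability at least $0.997$. Hence the event in~\eqref{eq:scalar} has conditional probability at least $1/20$. Such values of $Z$ therefore have probability at most $20\varepsilon=\delta$.
\end{proof}

\subsection{The local norm}

From now on $D\ge 1$ and $\delta\in(0,1)$ are fixed.

\begin{definition}
Let $L=3600D^3/\delta$. For a polynomial $G:\R^N\to H$, define
\[
\widehat G=(L^{-k}\nabla^kG)_{k\ge0},\qquad
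|G|_z^2=\|\widehat G(z)\|^2=\sum_{k\ge0}L^{-2k}\|\nabla^kG(z)\|^2 .
\]
\end{definition}

Shifting the index of summation shows that, at every point $z$,
\begin{equation}\label{eq:pointwise}
|\nabla G|_z=\|\nabla\widehat G(z)\|\le L\,|G|_z .
\end{equation}
Suppose $\deg G\le D$, and apply Lemma~\ref{lem:growth} to $G,\nabla G,\dots,\nabla^{D-1}G$ with failure probability $\delta/(3D)$ each. With probability at least $1-\delta/3$ we get $\|\nabla^kG(Z)\|\le(L/2)^k\|G(Z)\|$ for all $k$. Thus
\begin{equation}\label{eq:hyper}
\P\big(|G|_Z^2>\tfrac43\|G(Z)\|^2\big)\le\delta/3 .
\end{equation}

Fix $F:\R^N\to\R^r$ of degree at most $D$. Both theorems are trivial for $F=0$, so assume $F\neq0$. Let $F^\sharp(z)$ denote the random vector $F(z+X)$, viewed as an element of $L^2$. Then $F^\sharp$ is a Hilbert-valued polynomial with the same top-degree part as $F$, so $|F^\sharp|_z$ is bounded below by a positive constant. Define the weight
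\begin{equation}\label{eq:weight}
u(z)=1/|F^\sharp|_z .
\end{equation}
It is smooth and bounded, and~\eqref{eq:pointwise} gives $\|\nabla u\|\le Lu$.

\begin{lemma}\label{lem:reduction}
Let $X'$ be a random vector independent of $Z$. Suppose that
\begin{equation}\label{eq:target}
\E\big[u(Z)^2\,\|F(Z+X^\circ)-\bar F(Z)\|^2\big]\le\delta^3/12
\qquad\text{for }X^\circ=X\text{ and }X^\circ=X'.
\end{equation}
Then $\P\big(\|F(Z+X')-\bar F(Z)\|>\delta\|\bar F(Z)\|\big)\le\delta$.
\end{lemma}

\begin{proof}
Put $V(z)=\E\|F(z+X)-\bar F(z)\|^2$, so that $\|F^\sharp(z)\|^2=\|\bar F(z)\|^2+V(z)$. By~\eqref{eq:hyper} and Markov's inequality, each of the bounds
\[
|F^\sharp|_Z^2\le\tfrac43\big(\|\bar F(Z)\|^2+V(Z)\big),\qquad
V(Z)\le\tfrac14|F^\sharp|_Z^2,\qquad
\|F(Z+X')-\bar F(Z)\|^2\le\tfrac{\delta^2}2|F^\sharp|_Z^2
\]
fails with probability at most $\delta/3$. The first two give $|F^\sharp|_Z^2\le2\|\bar F(Z)\|^2$, and the third then gives the claim.
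\end{proof}

\subsection{Arbitrary priors -- Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The linear map $f\mapsto g$ defined by $g(x)=\E f(x+\sqrt\tau Z)$ preserves top-degree parts. It is therefore a bijection on polynomials of degree at most $D$. Parseval's identity for the Hermite expansion gives
\[
\Var f(x+\sqrt\tau Z)=\sum_{k\ge1}\frac{\tau^k}{k!}\|\nabla^kg(x)\|^2 .
\]
By the law of total variance, \eqref{eq:maxcorr} thus implies $\Var g(X)\le\sum_{k\ge1}\tau^k\,\E\|\nabla^kg(X)\|^2$ for every $g$ of degree at most $D$. Apply this to each coordinate of $F(z+\cdot)$. If $C=12\cdot3600^2$, then $\tau L^2\le\delta^3/12<1$, and so
\[
\E\|F(z+X)-\bar F(z)\|^2\le\sum_{k\ge1}\tau^k\|\nabla^kF^\sharp(z)\|^2\le\tau L^2|F^\sharp|_z^2 .
\]
Lemma~\ref{lem:reduction} with $X'=X$ completes the proof.
\end{proof}

\section{The weighted norm}\label{sec:weight}

We return to the kernel model. The coordinates of $z$ are indexed by unordered pairs. We write $\partial_{jl}=\partial_{lj}$ for the partial derivatives and set $\partial_{jj}=0$. With $u$ as in~\eqref{eq:weight}, define for every Hilbert-valued polynomial $G$
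\[
\tn G^2=\E\big[u(Z)^2|G|_Z^2\big].
\]
This norm comes from an inner product, and $\tn{F^\sharp}=1$. Applying a linear contraction to the values of $G$ does not increase it. For a family $G=(G_j)_{j\le n}$ we have $\tn G^2=\sum_j\tn{G_j}^2$. By~\eqref{eq:pointwise} and Cauchy--Schwarz,
\begin{equation}\label{eq:crude}
\tn{\nabla G}\le L\tn G,\qquad \tn{\textstyle\sum_jG_j}\le\sqrt n\,\tn G .
\end{equation}
For a function $G=(G_j)_{j\le n}$ with values in $H^n$, define the \emph{divergence} $\cD G$, also with values in $H^n$, by
\[
(\cD G)_l=\frac1{\sqrt n}\sum_{j=1}^n\partial_{jl}G_j .
\]
The bounds~\eqref{eq:crude} show only that $\cD$ has norm $O(L)$. The next proposition is what lets us reach the KS bound.

\begin{proposition}\label{prop:div}
Every polynomial $G$ with values in $H^n$ satisfies $\tn{\cD G}\le(1+5L/\sqrt n)\tn G$.
\end{proposition}

\begin{proof}
We first work in the unweighted Gaussian space. There the adjoint of $\cD$ is
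\[
(\cD^*Q)_j=\frac1{\sqrt n}\sum_{l\ne j}(z_{jl}-\partial_{jl})Q_l .
\]
For fixed $j$, the variables $Z_{jl}$ with $l\ne j$ are independent. Gaussian integration by parts gives, for polynomial $Q$,
\[
n\,\E\|(\cD^*Q)_j\|^2=\sum_{l\ne j}\E\|Q_l\|^2+\sum_{l,l'\ne j}\E\langle\partial_{jl'}Q_l,\partial_{jl}Q_{l'}\rangle
\le\E\|Q\|^2+\sum_{l}\E\|\partial_{jl}Q\|^2 .
\]
Summing over $j$ counts each coordinate of $z$ twice, so $\E\|\cD^*Q\|^2\le\E\|Q\|^2+\frac2n\E\|\nabla Q\|^2$.

On the $k$th Hermite chaos we have $\E\|\nabla Q\|^2=k\,\E\|Q\|^2$. Hence $\cD^*$ maps chaos $k$ to chaos $k+1$ with squared norm at most $1+2k/n$. By duality, $\cD$ maps chaos $k+1$ to chaos $k$ with the same bound. Summing over the orthogonal chaoses shows that
\begin{equation}\label{eq:unweighted}
\E\|\cD U\|^2\le\E\|U\|^2+\frac2n\,\E\|\nabla U\|^2
\end{equation}
for every smooth $U$ such that $U$ and $\nabla U$ are square integrable.

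Apply~\eqref{eq:unweighted} to $U=(u\widehat{G_j})_{j\le n}$. We have $\E\|U\|^2=\tn G^2$, and $\|\nabla U\|\le2L\|U\|$ by~\eqref{eq:pointwise} and $\|\nabla u\|\le Lu$. Since derivatives commute,
\[
u\,\widehat{(\cD G)_l}=(\cD U)_l-\frac1{\sqrt n}\sum_j(\partial_{jl}u)\,\widehat{G_j}.
\]
The matrix $(\partial_{jl}u)_{j,l}$ has Frobenius norm $\sqrt2\|\nabla u\|\le\sqrt2Lu$. Therefore
\[
\tn{\cD G}\le\Big(\sqrt{1+8L^2/n}+\sqrt2L/\sqrt n\Big)\tn G\le(1+5L/\sqrt n)\tn G .\qedhere
\]
\end{proof}

\section{The cavity recursion}\label{sec:cavity}

In this section we consider functions $\Psi(z,\sigma)$ that are polynomial in $z$, with bounded measurable coefficients in a Euclidean space. We view them as polynomials in $z$ with values in $L^2(\pi^{\otimes n})$, which defines $\tn\Psi$. Let $\E_j$ denote integration over $\sigma_j$; it is a contraction for this norm. For a function $\varphi$ on $\Omega$, write $\pi(\varphi)=\int\varphi\,d\pi$ and $\|\varphi\|_1=\pi(|\varphi|)$. We call the functions $K_a=K(a,\cdot)$ the \emph{rows} of $K$.

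Set $\beta=(240AD\eta)^{1/2}$. Since $L=3600D^3/\delta$, the hypothesis $CA^3D^{13}\eta\le\delta^5$ with $C$ large enough gives
\begin{equation}\label{eq:small}
240AL^2\beta\le1,\qquad(90L\beta)^2\le\delta^3/12 .
\end{equation}
We assume~\eqref{eq:small} throughout. Using $D\eta=\beta^2/(240A)$ and $n^{-1/2}\le\eta$, we also have
\begin{equation}\label{eq:small2}
6L\beta\le\tfrac12,\qquad 2D\eta/\beta\le\tfrac12,\qquad(1+5L/\sqrt n)^D\le2 .
\end{equation}

\begin{definition}
A \emph{tensor of order $m\ge0$} is a family $T=(T_{j_1\dots j_m})_{j_1,\dots,j_m\in[n]}$ of polynomials on $\R^N$ with values in a common Euclidean space. Let $\|T\|_\sharp$ be the norm $\tn\cdot$ of the array-valued function $(z,\sigma)\mapsto T(z+X)$. For bounded measurable functions $\varphi_1,\dots,\varphi_m$ on $\Omega$, define the \emph{contraction}
\[
T[\varphi_1,\dots,\varphi_m](z,\sigma)=\sum_{j_1,\dots,j_m}T_{j_1\dots j_m}(z+X)\,\varphi_1(\sigma_{j_1})\cdots\varphi_m(\sigma_{j_m}).
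\]
\end{definition}

We let $\cD$ act on the first index of a tensor. Translation by $X$ commutes with derivatives, so~\eqref{eq:crude} and Proposition~\ref{prop:div} also hold for $\|\cdot\|_\sharp$. The main estimate of this section says that low-degree tensors are poorly aligned with the rows of the signal.

\begin{proposition}\label{prop:contract}
Let $T$ be a tensor of order $m$ and degree at most $d$, where $2d+m\le2D$. Then for all $a_1,\dots,a_m\in\Omega$,
\[
\tn{T[K_{a_1},\dots,K_{a_m}]}\le\beta^m\|T\|_\sharp .
\]
\end{proposition}

\subsection{Two preliminary lemmas}

We say that $\Psi$ has \emph{label degree} at most $p$ if its Hoeffding decomposition in $\sigma$ involves only sets of at most $p$ labels. Each entry of $X$ depends on two labels. Hence a contraction of a tensor of order $m$ and degree $d$ has label degree at most $2d+m$.

\begin{lemma}\label{lem:hoeffding}
If $W_1,\dots,W_n$ have label degree at most $p$ and $\E_jW_j=0$ for all $j$, then $\tn{\sum_jW_j}^2\le p\sum_j\tn{W_j}^2$. Moreover, every $\Psi$ satisfies the Efron--Stein inequality $\tn{\Psi-\E_\sigma\Psi}^2\le\sum_j\tn{\Psi-\E_j\Psi}^2$.
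\end{lemma}

\begin{proof}
The weight $u$ does not depend on $\sigma$, so the Hoeffding components $\Psi^{(J)}$, $J\subseteq[n]$, are orthogonal for $\tn\cdot$. The component $W_j^{(J)}$ vanishes unless $j\in J$ and $|J|\le p$. Thus $\tn{\sum_jW_j^{(J)}}^2\le p\sum_j\tn{W_j^{(J)}}^2$, and we sum over $J$. The second claim follows from $\Psi-\E_j\Psi=\sum_{J\ni j}\Psi^{(J)}$.
\end{proof}

The next lemma is the cumulant expansion in operator form. All series in it terminate when applied to a polynomial. We write $|\nu|$ for the total variation norm of a signed measure.

\begin{lemma}\label{lem:series}
Let $(\Omega',\pi')$ be a probability space and $\nu$ a finite signed measure on $\Omega'$. For $b\in\Omega'$, let $x_b$ be a directional derivative on $\R^N$, whose direction is a bounded measurable function of $b$. Then $M=\int e^{x_b}d\pi'(b)$ is invertible on polynomials, and
\[
R_\nu:=\Big(\int e^{x_b}\,d\nu(b)\Big)M^{-1}=\sum_{s\ge0}R_\nu^{(s)},\qquad
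R_\nu^{(s)}=\int x_{b_1}\cdots x_{b_s}\,d\nu_s(b_1,\dots,b_s).
\]
The signed measures $\nu_s$ depend only on $\nu$ and $\pi'$, and $|\nu_s|\le5\cdot2^s|\nu|$. The first two terms are
\[
R_\nu^{(0)}=\nu(\Omega'),\qquad R_\nu^{(1)}=\int x_b\,d\nu(b)-\nu(\Omega')\int x_b\,d\pi'(b).
\]
\end{lemma}

\begin{proof}
The operator $1-M$ lowers degrees, so $M^{-1}=\sum_{k\ge0}(1-M)^k$. Expand the exponentials and collect the products of $s$ factors. This defines $\nu_s$ and gives the first two terms. It also shows that $|\nu_s|$ is at most $|\nu|$ times the coefficient of $t^s$ in
\[
e^t\sum_{k\ge0}(e^t-1)^k=\frac{e^t}{2-e^t}.
\]
This series has nonnegative coefficients, and its value at $t=1/2$ is less than $5$.
\end{proof}

For $j\in[n]$ and $b\in\Omega$, put
\begin{equation}\label{eq:x}
x_{j,b}=\sum_{l\ne j}K(b,\sigma_l)\,\partial_{jl}.
\end{equation}
This operator does not depend on $\sigma_j$. By Taylor's formula, $e^{x_{j,b}}$ translates row $j$ of $z$ by the signal that vertex $j$ would have with label $b$.

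\subsection{Integrating out one label}

For a tensor $T$ of order $m\ge1$, let $T^\circ$ be obtained by setting to zero the entries with $j_1\in\{j_2,\dots,j_m\}$. Clearly $\|T^\circ\|_\sharp\le\|T\|_\sharp$.

\begin{lemma}\label{lem:step}
Let $1\le p\le2D$, and suppose that Proposition~\ref{prop:contract} holds whenever $2d+m<p$. Let $T$ have order $m\ge1$ and degree at most $d$, with $2d+m\le p$. Let $\kappa=(\kappa_2,\dots,\kappa_m)$ be rows of $K$, and let $\varphi$ be bounded and measurable. Then
\[
\tn{\,T[\varphi,\kappa]-(\cD T^\circ)[\cK\varphi,\kappa]\,}\le\mathcal E(\varphi)\,\beta^{m-1}\|T\|_\sharp,
\]
where
\[
\mathcal E(\varphi)=32\sqrt D\,\|\varphi\|_\infty+2\sqrt n\,|\pi(\varphi)|+40\sqrt n\,\|\varphi\|_1\big(L^2\beta^2+D\eta/\beta\big).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\beta^{m-1}\|T\|_\sharp=1$.

\emph{Step 1: repeated indices.} Split the sum defining $T[\varphi,\kappa]$ according to $j=j_1$ and the set $I=\{l\ge2:j_l=j\}$. Writing $I^c=\{2,\dots,m\}\setminus I$, we get
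\begin{equation}\label{eq:split}
T[\varphi,\kappa]=\sum_{I\subseteq\{2,\dots,m\}}\ \sum_{j=1}^n\psi_I(\sigma_j)\,U_j^I,\qquad\psi_I=\varphi\prod_{l\in I}\kappa_l .
\end{equation}
Here $U_j^I$ is the sum of $T_{j\,j_2\dots j_m}(z+X)\prod_{l\in I^c}\kappa_l(\sigma_{j_l})$ over the indices with $j_l=j$ for $l\in I$ and $j_l\ne j$ for $l\in I^c$. Thus $U_j^I$ depends on $\sigma_j$ only through $X$. We have $\|\psi_I\|_1\le\eta^{|I|}\|\varphi\|_1$ and $\|\psi_I\|_\infty\le\eta^{|I|}\|\varphi\|_\infty$. Since $m\le2D$, \eqref{eq:small2} gives
\begin{equation}\label{eq:subsets}
\sum_{I}(\eta/\beta)^{|I|}\le e^{2D\eta/\beta}\le2,\qquad\sum_{I\ne\emptyset}(\eta/\beta)^{|I|}\le4D\eta/\beta .
\end{equation}

\emph{Step 2: the induction hypothesis.} Fix $I$, $s\ge0$ and $b_1,\dots,b_s\in\Omega$. Treat $j$ as a coordinate of the value space. Then $(x_{j,b_1}\cdots x_{j,b_s}U_j^I)_{j\le n}$ is the contraction of a tensor of order $s+|I^c|$ with the rows $K_{b_1},\dots,K_{b_s}$ and $(\kappa_l)_{l\in I^c}$. The nonzero entries of this tensor have the form $\partial_{jl_1}\cdots\partial_{jl_s}T_{j\,j_2\dots j_m}$. They are distinct entries of $\nabla^sT$, so the tensor has norm at most $L^s\|T\|_\sharp$. It vanishes if $s>d$. Otherwise its degree is at most $d-s$, and $2(d-s)+s+|I^c|<p$. The induction hypothesis gives
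\begin{equation}\label{eq:induct}
\tn{(x_{j,b_1}\cdots x_{j,b_s}U_j^I)_{j\le n}}\le(L\beta)^s\beta^{-|I|}.
\end{equation}
Let $R_{I,j}=\sum_sR_{I,j}^{(s)}$ be the operator of Lemma~\ref{lem:series} for the family $(x_{j,b})_{b\in\Omega}$, with $\pi'=\pi$ and $d\nu=\psi_I\,d\pi$. The measures $\nu_s$ depend on neither $j$ nor $\sigma$. Minkowski's inequality and~\eqref{eq:induct} therefore give
\begin{equation}\label{eq:R}
\tn{(R_{I,j}^{(s)}U_j^I)_{j\le n}}\le5\|\varphi\|_1(2L\beta)^s(\eta/\beta)^{|I|}.
\end{equation}

\emph{Step 3: the centered part.} Put $W_j^I=\psi_I(\sigma_j)U_j^I-R_{I,j}U_j^I$. Let $V_j$ be the function $U_j^I$ with row $j$ of $X$ replaced by zero. Then $V_j$ does not depend on $\sigma_j$, and $U_j^I=e^{x_{j,\sigma_j}}V_j$. With $M_j=\int e^{x_{j,b}}d\pi(b)$ we obtain
\[
\E_j\big[\psi_I(\sigma_j)U_j^I\big]=\int\psi_I(b)\,e^{x_{j,b}}V_j\,d\pi(b)=R_{I,j}M_jV_j=\E_j\big[R_{I,j}U_j^I\big].
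\]
So $\E_jW_j^I=0$. The label degree of $W_j^I$ is at most $2d+m\le2D$. By~\eqref{eq:induct} with $s=0$, and~\eqref{eq:R} summed over $s$,
\[
\tn{(W_j^I)_{j\le n}}\le11\|\varphi\|_\infty(\eta/\beta)^{|I|}.
\]
Lemma~\ref{lem:hoeffding} and~\eqref{eq:subsets} now give
\[
\tn{\textstyle\sum_I\sum_jW_j^I}\le22\sqrt{2D}\,\|\varphi\|_\infty\le32\sqrt D\,\|\varphi\|_\infty .
\]

\emph{Step 4: the remaining terms.} By~\eqref{eq:split}, what is left of $T[\varphi,\kappa]$ is $\sum_I\sum_jR_{I,j}U_j^I$. We bound all but one of its terms by paying $\sqrt n$ for the sum over $j$, as in~\eqref{eq:crude}.
\begin{itemize}
\item The terms with $I\ne\emptyset$ contribute at most $40\sqrt n\|\varphi\|_1D\eta/\beta$, by~\eqref{eq:R} and~\eqref{eq:subsets}.
\item The terms with $I=\emptyset$ and $s\ge2$ contribute at most $40\sqrt n\|\varphi\|_1L^2\beta^2$, by~\eqref{eq:R}.
\item For $I=\emptyset$ and $s\le1$, the operator is $\pi(\varphi)\big(1-\int x_{j,b}\,d\pi(b)\big)+\int\varphi(b)x_{j,b}\,d\pi(b)$. By~\eqref{eq:induct}, its first part contributes at most $\sqrt n|\pi(\varphi)|(1+L\beta)\le2\sqrt n|\pi(\varphi)|$.
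\end{itemize}
By the symmetry of $K$, the one remaining term is
\[
\sum_j\int\varphi(b)\,x_{j,b}U_j^\emptyset\,d\pi(b)=\sum_l(\cK\varphi)(\sigma_l)\,\frac1{\sqrt n}\sum_j\partial_{jl}U_j^\emptyset=(\cD T^\circ)[\cK\varphi,\kappa].
\]
The other contributions add up to at most $\mathcal E(\varphi)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contract}}

For $m=0$ the claim holds with equality, whatever the degree. We proceed by induction on $p=2d+m$ and may assume $m\ge1$, so that $d\le D-1$. Let $a=a_1$ and $\kappa=(K_{a_2},\dots,K_{a_m})$. Define
\[
T_0=T,\qquad T_{t+1}=\cD T_t^\circ,\qquad\varphi_t=\cK^tK_a .
\]
Each step lowers the degree, so $T_{d+1}=0$. By Proposition~\ref{prop:div} and~\eqref{eq:small2}, we have $\|T_t\|_\sharp\le2\|T\|_\sharp$ for $t\le d$. Apply Lemma~\ref{lem:step} to each pair $(T_t,\varphi_t)$ and telescope. This gives
\begin{equation}\label{eq:telescope}
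\tn{T[K_a,\kappa]}\le2\beta^{m-1}\|T\|_\sharp\sum_{t=0}^d\mathcal E(\varphi_t).
\end{equation}

Write $c_t=\|\cK^t\|_{\infty\to\infty}$. Then $\|\varphi_t\|_\infty\le c_t\eta$. Since $K$ is symmetric, $\sqrt n\int\varphi_t\,g\,d\pi=(\cK^{t+1}g)(a)$ for every bounded measurable $g$. The choices $g=1$ and $g=\sgn\varphi_t$ give
\[
\sqrt n\,|\pi(\varphi_t)|\le c_t\|\cK1\|_\infty\le c_t\eta,\qquad\sqrt n\,\|\varphi_t\|_1\le c_{t+1}.
\]
Since $d+1\le D$, the definition of $A$ yields
\[
2\sum_{t=0}^d\mathcal E(\varphi_t)\le68A\sqrt D\,\eta+80AL^2\beta^2+80AD\eta/\beta .
\]
The third term equals $\beta/3$ by the definition of $\beta$. The second is at most $\beta/3$ by~\eqref{eq:small}. The first is at most $68\beta^2/240\le\beta/3$. Substituting into~\eqref{eq:telescope} completes the induction. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first bound the fluctuation of $F^\sharp(z,\sigma)=F(z+X)$ over all the labels, and then the effect of fixing two of them. Recall that $\|F\|_\sharp=\tn{F^\sharp}=1$.

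Fix $a\in\Omega$. Let $R_i$ be the operator of Lemma~\ref{lem:series} for the family $(x_{i,b})_{b\in\Omega}$, with $\pi'=\pi$ and $\nu$ the point mass at $a$. Write $F^\sharp=e^{x_{i,\sigma_i}}V_i$, where $V_i$ does not depend on $\sigma_i$. Then $F^\sharp|_{\sigma_i=a}=e^{x_{i,a}}V_i=R_i\E_iF^\sharp$. Since $R_i^{(0)}=1$,
\begin{equation}\label{eq:pin}
F^\sharp|_{\sigma_i=a}-\E_iF^\sharp=\E_i\sum_{s\ge1}R_i^{(s)}F^\sharp .
\end{equation}
For $1\le s\le D$, consider the tensor of order $s$ with entries $(\partial_{il_1}\cdots\partial_{il_s}F)_{i\le n}$. It has degree at most $D-s$. It contains each entry of $\nabla^sF$ at most twice, so its norm is at most $\sqrt2L^s$. Proposition~\ref{prop:contract} gives
\[
\tn{(x_{i,b_1}\cdots x_{i,b_s}F^\sharp)_{i\le n}}\le\sqrt2(L\beta)^s
\]
for all $b_1,\dots,b_s$. By~\eqref{eq:pin} and Lemma~\ref{lem:series},
\[
\Big(\sum_i\tn{F^\sharp|_{\sigma_i=a}-\E_iF^\sharp}^2\Big)^{1/2}\le5\sqrt2\sum_{s\ge1}(2L\beta)^s\le30L\beta .
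\]
Square this, integrate over $a\sim\pi$, and apply the Efron--Stein inequality of Lemma~\ref{lem:hoeffding}. Since $\E_\sigma F^\sharp=\bar F$, we obtain
\begin{equation}\label{eq:var}
\tn{F^\sharp-\bar F}\le30L\beta .
\end{equation}

To fix two labels, use Lemma~\ref{lem:series} on $(\Omega^2,\pi^{\otimes2})$, with $\nu$ the point mass at $(a,b)$ and the operators
\[
x_{(c,c')}=\sum_{l\ge3}K(c,\sigma_l)\partial_{1l}+\sum_{l\ge3}K(c',\sigma_l)\partial_{2l}+K(c,c')\partial_{12}.
\]
These depend on neither $\sigma_1$ nor $\sigma_2$. Exactly as in~\eqref{eq:pin},
\[
F^\sharp|_{\sigma_1=a,\sigma_2=b}-\E_1\E_2F^\sharp=\E_1\E_2\sum_{s\ge1}R_\nu^{(s)}F^\sharp .
\]
A product of $s$ of these operators applied to $F^\sharp$ expands into $3^s$ terms. Consider a term with $k$ factors of the third kind. It is a scalar of size at most $\eta^k$, times the contraction with rows of $K$ of a tensor of order $s-k$. The nonzero entries of that tensor are distinct entries of $\nabla^sF$. By Proposition~\ref{prop:contract} and $\eta\le\beta$, the term has norm at most $(L\beta)^s$. Hence
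\[
\tn{F^\sharp|_{\sigma_1=a,\sigma_2=b}-\E_1\E_2F^\sharp}\le5\sum_{s\ge1}(6L\beta)^s\le60L\beta .
\]
By~\eqref{eq:var} we also have $\tn{\E_1\E_2F^\sharp-\bar F}\le30L\beta$. Therefore
\begin{equation}\label{eq:var2}
\tn{F^\sharp|_{\sigma_1=a,\sigma_2=b}-\bar F}\le90L\beta .
\end{equation}

Let $X'$ be the signal with $\sigma_1=a$ and $\sigma_2=b$. Keep only the term $k=0$ of the local norm in~\eqref{eq:var} and~\eqref{eq:var2}. By~\eqref{eq:small}, this gives~\eqref{eq:target} for both $X$ and $X'$. Lemma~\ref{lem:reduction} now gives~\eqref{eq:main}. \qed

\section{Consequences for recovery}\label{sec:apps}

\subsection{The planted submatrix -- Corollary~\ref{cor:submatrix}}

\begin{proof}[Proof of Corollary~\ref{cor:submatrix}]
Take $\Omega=\{0,1\}$, $\pi=\mathrm{Bernoulli}(\rho)$ and $K(a,b)=\lambda ab$. Then $(\cK\varphi)(a)=\lambda\rho\sqrt n\,a\,\varphi(1)$. So $\eta=\max\{\lambda,\lambda\rho\sqrt n,n^{-1/2}\}$, and $A\le\sum_{t\ge0}\eta^t\le2$ for large $n$. Theorem~\ref{thm:main} therefore applies with some $\delta=o(1)$.

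For thresholding, we use the theorem once with $\theta_i=1$ fixed and once with no label fixed:
\[
\P(f_i(Y)>0\mid\theta_i=1)\le\P(\bar f_i(Z)>0)+\delta\le\P(f_i(Y)>0)+2\delta .
\]
The average of the left side over $i$ is $\E|\widehat S\cap S|/\E|S|$, and that of the right side is $\E|\widehat S|/n+2\delta$.

For ranking, let $r_i$ be the position of $i$ when the values $f_j(Y)$ are sorted in decreasing order, with ties broken by index. Define $\bar r_i$ in the same way from the values $\bar f_j(Z)$. The relative order of $i$ and $j$ is determined by the sign of $f_j-f_i$, and the map $f\mapsto\bar f$ is linear. Applying the theorem to each $f_j-f_i$ gives $\E[\,|r_i-\bar r_i|\mid\theta_i=1]\le\delta n$. By Markov's inequality and the independence of $Z$ and $\theta$,
\[
\P(r_i\le k\mid\theta_i=1)\le\P(\bar r_i\le k+\sqrt\delta\,n)+\sqrt\delta .
\]
Since $(\bar r_i)_{i\le n}$ is a permutation of $[n]$, the average of the right side over $i$ is at most $k/n+2\sqrt\delta$.
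\end{proof}

\subsection{Homogeneous kernels -- Corollary~\ref{cor:block}}\label{sec:block}

Let $K_0\ge0$ be a bounded symmetric kernel with $\int K_0(a,b)\,d\pi(b)=\omega>0$ for every $a$, and put $K=K_0-\omega$. Subtracting this constant does not affect the class of polynomials. We have $\cK1=0$ and $\|K\|_\infty\le\|K_0\|_\infty$.

Let $P$ be the Markov operator with kernel $K_0/\omega$, and let $\Pi\varphi=\pi(\varphi)$. Then $P\Pi=\Pi P=\Pi$, so
\[
\cK^t=(\omega\sqrt n)^t(P^t-\Pi)\qquad(t\ge1).
\]
If $n\omega^2\le1$, it follows that $A\le2D+1$. Thus Theorem~\ref{thm:main} applies with some $\delta=o(1)$ whenever
\begin{equation}\label{eq:homog}
n\omega^2\le1\qquad\text{and}\qquad D^{16}\max\{\|K_0\|_\infty,n^{-1/2}\}\to0 .
\end{equation}
For example, the Gaussian planted dense cycle has uniform labels on a circle of length one and $K_0(a,b)=\mu\one\{\mathrm{dist}(a,b)\le w/2\}$, where $0<w\le1$. For this model the first condition reads $n\mu^2w^2\le1$.

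\begin{proof}[Proof of Corollary~\ref{cor:block}]
The block model has $K_0(a,b)=\mu\one\{a=b\}$ and $\omega=\mu/q$, so~\eqref{eq:homog} holds. For all $a,b$, the probability $\P_{a,b}(f(Y)>0)$ is within $\delta$ of $\P(\bar f(Z)>0)$. This proves part 1.

For part 2, let $U=F(Y)/\|F(Y)\|$ and $\bar U=\bar F(Z)/\|\bar F(Z)\|$. We have $\|U-\bar U\|\le2\delta$ with probability at least $1-\delta$, and $\|U-\bar U\|\le2$ always. Hence $\E\|U-\bar U\|^2\le8\delta$. Since $\cK1=0$, the entries of $X$ are centered and pairwise uncorrelated, and they have a common variance. As $\bar U$ is independent of $X$, we get $\E\langle\bar U,X\rangle^2\le\E\|X\|^2/N$. By Cauchy--Schwarz,
\[
\E|\langle U,X\rangle|\le\big(\sqrt{8\delta}+N^{-1/2}\big)\big(\E\|X\|^2\big)^{1/2}.
\]

Finally, if $2\le q\le n^{1/2-\varepsilon}$ and $n\mu^2/q^2\le1$, then $\max\{\mu,n^{-1/2}\}\le n^{-\varepsilon}$. So the hypothesis holds for $D\le n^{\varepsilon/17}$.
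\end{proof}

\end{document}
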